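\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\tT}{\tilde\Theta}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Tight Sublinear Bounds for Quantum Leader Election}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many messages implicit leader election needs when messages can be routed in quantum superposition. In complete $n$-node networks the answer is $\Theta(n^{1/3})$ for every constant success probability strictly between $1/e$ and $1$. In networks of diameter two it is $\tT(\sqrt n)$. In networks with relaxation time $t$ and a bounded ratio of degrees it is $\tT((nt)^{1/3})$, for $t$ from a constant up to order $n^2$. The best earlier algorithms used $\tO(n^{1/3})$, $\tO(n^{2/3})$ and $\tO(t^{5/3}n^{1/3})$ messages, respectively. To our knowledge, no nontrivial quantum lower bound was known for complete, diameter-two or rapidly mixing networks. Our lower bounds apply to the expected number of messages, with no restriction on message size or running time. They start at success probability $1/e$, which is attainable without any communication.
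\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In implicit leader election, exactly one node of a network must declare itself the leader, and the others need not learn which one did. Kutten, Pandurangan, Peleg, Robinson and Trehan~\cite{KPPRT} discovered that most nodes can stay silent. They elect a leader with $\tO(\sqrt n)$ messages in a complete network, and with $\tO(\tau\sqrt n)$ messages in a network of mixing time $\tau$.\footnote{A tilde hides factors polylogarithmic in $n$. An event holds with high probability (w.h.p.) if it fails with probability $n^{-\Omega(1)}$.} They also proved that any success probability bounded above $1/e$ costs $\Omega(\sqrt n)$ messages, and they asked for better bounds in general graphs.

Their work started a program of finding the cost of an election as a function of how well the network is connected. Classically, the cost is $\tT(n)$ at diameter two~\cite{CPR}, and it is $\Theta(m)$ for general networks with $m$ edges~\cite{JACM}. Gilbert, Robinson and Sourav~\cite{GRS} proved an $\Omega(\sqrt n/\phi^{3/4})$ bound for conductance $\phi$, and Kowalski and Mosteiro~\cite{KM} gave an algorithm with $\tO(\sqrt{n\tau/\phi})$ messages.

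Dufoulon, Magniez and Pandurangan~\cite{DMP25} showed that the classical lower bounds are not limits of communication as such. If a node may send one message along a superposition of its links, then $\tO(n^{1/3})$ messages suffice in complete networks, $\tO(n^{2/3})$ at diameter two, and $\tO(\tau^{5/3}n^{1/3})$ at mixing time $\tau$. Later they proved that arbitrary networks cost $\tT(n)$ messages, with a lower bound that holds from diameter three on~\cite{DMP26}. This left the sublinear regime open. In particular, it was not known whether an election in a complete network needs polynomially many messages at all.

\subsection{Our Main Results}

We give matching bounds in all three sublinear settings. We use the relaxation time $t$, which agrees with the mixing time of the lazy random walk up to a factor $O(\log n)$. A network is \emph{almost regular} if its largest degree is at most a fixed constant $\rho\ge2$ times its smallest degree.

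\begin{center}
\begin{tabular}{l|c|c}
Networks & Earlier quantum bound & This paper\\ \hline
complete & $\tO(n^{1/3})$ & $\Theta(n^{1/3})$\\
diameter two & $\tO(n^{2/3})$ & $\tT(n^{1/2})$\\
almost regular, relaxation time $\le t$ & $\tO(\min\{t^{5/3}n^{1/3},n\})$ & $\tT((nt)^{1/3})$\\
$m$ edges, relaxation time $\le t$ & $\tO(\min\{t^{5/3}n^{1/3},n\})$ & $\tT((mt)^{1/3})$
\end{tabular}
\end{center}

The first row is for constant success probability. The other algorithms succeed w.h.p. Each entry of the last column is a worst case over the stated class, so the last row is attained by sparse networks. The upper bounds are Theorems~\ref{thm:two} and~\ref{thm:gen}, and the lower bounds are Theorem~\ref{thm:lb}.

Together with~\cite{DMP26}, the quantum complexity at diameter one, two and three is therefore $n^{1/3}$, $n^{1/2}$ and $n$, up to logarithmic factors. The third row interpolates between $n^{1/3}$ and $n$. It also gives the tight bound $\tT(n^{1/3}\phi^{-2/3})$ for almost regular networks of conductance $\phi$, because $t\le2/\phi^2$ by Cheeger's inequality and our hard networks have conductance $\Omega(t^{-1/2})$.

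One case remains open. For dense networks with very unequal degrees, we improve the earlier bound to $\tO((nt^2)^{1/3})$ but do not reach $(nt)^{1/3}$.

\subsection{Technical Contributions}

The classical lower bound follows the sets of nodes influenced by different initiators and shows that they stay disjoint. A single quantum message can touch every node, so this argument has no direct analogue. The reduction to query complexity in~\cite{DMP26} does not apply directly either, since a centralized algorithm can name a leader without making any query.

We instead run the algorithm on systems that fall apart into many identical pieces. There, as in~\cite{KPPRT}, independence limits the probability of exactly one leader to about $1/e$. On such a system the algorithm need not respect its message bound, and a global cutoff would destroy the independence. We therefore damp the amplitude of every message slightly. Damping is local, barely changes a cheap execution, and makes the outcome close to a low-degree polynomial in the links. The last property is related to the conversion of expected query complexity into bounded-error query complexity by Belovs and Yolcu~\cite{BY}. We prove it directly with the Poisson kernel.

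We then use the polynomial method~\cite{BBCMW}, following the collision lower bounds of Aaronson and Shi~\cite{AS} and Kutin~\cite{Kutin}. The new difficulty is that a link can be crossed in both directions and that a complete network has no spare ports. The real network therefore lies on the boundary of the natural parameter region, where interpolation is weak. We move along a curve that leaves the boundary immediately.

For sparse graphs, Ambainis, Childs and Liu~\cite{ACL} proved an $\tilde\Omega(N^{1/4})$ query bound for testing expansion, and Kayal, Sen and Szab\'o~\cite{KSS} recently raised it to $\tilde\Omega(N^{1/3})$. We need a statement of the same strength about our own polynomial and distributions, and we prove it from scratch. Applying Markov's inequality to averages over random permutations is also the idea behind~\cite{CGTV}. Subdivided expanders were used as hard instances for classical random walks in~\cite{BOP}.

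Our algorithms sample candidates as in~\cite{KPPRT}. They use the electric network walk of Belovs~\cite{Belovs}, which was first made distributed in~\cite{DMP26}. Starting a quantum walk from a seed set is due to Apers~\cite{Apers}, who obtained $(mt)^{1/3}$ for sequential sampling. Seeds made from random walks appear in~\cite{AJPW}. The new ingredients are a resistance bound for diameter two, combined with a search for high degrees, and a way to grow a seed in a dense network with $\tO(1)$ messages per node.

\subsection{Distributed Computing Model}

We use the quantum routing model of~\cite{DMP25}. The network is a connected simple graph $G$. Nodes are anonymous, know $n$, start together, and see only numbered ports. They toss private coins at the start and share no entanglement.

Each port has a register whose basis states are the possible messages and an empty state. All registers are initially empty. In a round, each node applies a unitary to its memory and its port registers, and then the two registers at the ends of each edge are exchanged. (Separate emission and reception registers, as in~\cite{DMP25}, are equivalent by local swaps.) Intermediate measurements can be deferred by local copying.

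Fix the network and the coins. The \emph{message complexity} of a round is the largest number of nonempty port registers in a basis state with nonzero amplitude. Our algorithms are measured by the sum of these numbers over all rounds, and their messages have $O(\log n)$ qubits. For lower bounds we use the \emph{cost}, which is the \emph{expected} number of nonempty port registers, summed over all rounds. The cost never exceeds the message complexity.

Write $d_v$ for the degree of $v$, $\vol(S)=\sum_{v\in S}d_v$, and $\pi(S)=\vol(S)/2m$. The \emph{relaxation time} is the least $t$ such that
\begin{equation}\label{eq:poincare}
\sum_v d_v\,(g(v)-\E_\pi g)^2\le t\sum_{uv\in E}(g(u)-g(v))^2
\qquad\text{for all } g:V\to\mathbb R .
\end{equation}
We write $(x)_j=x(x-1)\cdots(x-j+1)$.

\subsection{Leader Election}

After a number of rounds that is fixed in advance, every node measures a status bit. The election \emph{succeeds} if exactly one node finds itself elected. An algorithm is a \emph{$(q,p)$-algorithm} for a class of networks if, on each of them and for each port numbering, with probability at least $p$ it succeeds and its coins give cost at most $q$.

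This covers algorithms that send $q$ messages w.h.p., and by Markov's inequality those that send $O(q)$ messages in expectation, at an arbitrarily small loss in $p$. It also covers algorithms that need distinct identifiers from $[n^4]$. As in~\cite{KPPRT}, the nodes can draw these at random.

\section{Quantum Leader Election in Networks of Diameter Two}

In all our algorithms, each node becomes a \emph{candidate} with probability $2\ln n/n$ and draws an identifier from $[n^4]$. W.h.p.\ there is at least one candidate, there are $O(\log n)$ of them, and their identifiers are distinct. Each candidate controls a single \emph{token}, and tokens are the only messages. Hence the message complexity is at most the number of candidates times the number of rounds.

Nodes keep separate memory for each identifier. One step is stretched over $O(\log n)$ rounds, in which the tokens waiting at a port cross it in order of identifier. Packing and unpacking these queues are reversible maps of basis states and leave no record. We may therefore analyze each token on its own.

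A \emph{hosted network} is a multigraph with edge weights $c_e>0$, whose vertices are assigned to nodes and whose edges run along edges of $G$. Some vertices may be marked. From its classical memory and an $O(\log n)$-bit label on an arriving token, a node must be able to tell which vertex the token has reached and along which edge. It must also know the edges and weights at that vertex, and whether the vertex is marked. The \emph{energy} of a flow $\theta$ is $\sum_e\theta_e^2/c_e$. The following lemma is a form of the results of~\cite{Belovs,DMP26}. We include a proof.

\begin{lemma}\label{lem:detect}
Let $s$ be an unmarked vertex of a hosted network with total weight at most $W$, and let the host of $s$ know $W$ and a number $R$. With one token and $O(1+\sqrt{RW})$ steps, the host of $s$ obtains an answer with the following properties. If there is a unit flow of energy at most $R$ from $s$ to the marked vertices, the answer is ``yes'' with probability at least $2/3$. If no vertex is marked, it is ``yes'' with probability at most $1/16$.
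\end{lemma}

\begin{proof}
The token has a basis state $\ket{u,e}$ for each vertex $u$ and incident edge $e$, and one further state $\ket *$ located at $s$. Put $c_*=1/(20R)$ and $\psi_u=\sum_{e\ni u}\sqrt{c_e}\ket{u,e}$, with $\sqrt{c_*}\ket*$ added when $u=s$. The operator $U$ first negates $\psi_u$ for each unmarked $u$ and fixes the orthogonal complement of these vectors. It then maps $\ket{u,e}$ to $-\ket{v,e}$ for $e=uv$, and fixes $\ket*$. The first operation is local, and the second sends the token over one edge.

Let $T=\lceil4\sqrt{1+40RW}\rceil$. The token starts in $\ket*$ and carries a counter $j$ in uniform superposition over $\{0,\dots,T-1\}$. During $T$ steps it undergoes $U^j$, resting once its $j$ steps are done. The answer is ``yes'' if the host of $s$ then finds the token in $\ket*$ with the counter in the uniform state. Any other node holding the token discards it. The probability of ``yes'' is $|\langle*|Y|*\rangle|^2$, where $Y=\frac1T\sum_{j<T}U^j$.

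Suppose $\theta$ is a flow as in the statement, and let $\theta_{u,e}$ be the flow out of $u$ along $e$. The vector $\sum_{u,e}\theta_{u,e}c_e^{-1/2}\ket{u,e}-c_*^{-1/2}\ket*$ is fixed by both operations. Its normalization has squared overlap at least $20R/(20R+2R)=10/11$ with $\ket*$. Hence $|\langle*|Y|*\rangle|\ge9/11$.

If no vertex is marked, let $a=\sum_u\psi_u$. Then $(I-U)a=2\sqrt{c_*}\ket*$ and $\|a\|^2\le c_*+2W$. The sum defining $Y$ telescopes, so $\|Y\ket*\|\le\|a\|/(T\sqrt{c_*})\le1/4$.
\end{proof}

We call $O(\log n)$ repetitions of this test \textsc{Detect}. It distinguishes the two cases w.h.p. We also use distributed Grover search~\cite{BBHT,DMP25}: if a node can test an element of a finite set in $O(1)$ steps, and at least a $\beta$ fraction of the elements pass, then it finds a passing element w.h.p.\ in $O(\beta^{-1/2}\log n)$ steps.

\begin{algorithm}[h]
\caption{Election at diameter two (actions of a candidate)}\label{alg:two}
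\begin{enumerate}
\item \textbf{Climb.} Let $d$ be the degree of the current node. Search the neighbors for a node of degree above $2d$, with $\beta=1/d$. If none is found, search the two-step walks, indexed by pairs of ports in $[d]\times[2d]$, with $\beta=1/(2d)$. If such a node is found, move there and repeat.
\item \textbf{Record.} Store the \emph{score} $(d,\text{identifier})$ at the final node $s$. Scores are ordered lexicographically. Wait for a common deadline.
\item \textbf{Decide.} Mark the nodes that store a higher score. If $s$ is marked, withdraw. Otherwise run \textsc{Detect} from $s$ on $G$, with unit weights, $W=3nd/2$ and $R=24/d$. If the answer is ``no'', $s$ is elected.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:two}
In a network of diameter at most two, Algorithm~\ref{alg:two} elects a leader w.h.p., using $\tO(\sqrt n)$ rounds and messages.
\end{theorem}

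\begin{proof}
A move costs $O(\sqrt d\log n)$ steps and at least doubles $d$. So the climb takes $\tO(\sqrt n)$ steps.

We claim that w.h.p.\ the climb does not stop while $2m\ge3nd$. In that case the nodes of degree above $2d$ have volume at least $2m-2nd\ge nd$, so there are at least $d$ of them. If one is a neighbor, the first search finds one. Otherwise all neighbors have degree at most $2d$, and each of these nodes is the end of one of the $2d^2$ indexed walks. Then the second search finds one. Hence $W\ge m$ in the last step.

Let $v\ne s$ store a higher score, so that $d_v\ge d$. Choose distinct neighbors $a_1,\dots,a_d$ of $s$ and distinct neighbors $b_1,\dots,b_d$ of $v$. Join $a_i$ to $b_i$ by a path of length at most two, and send $1/d$ units of flow along $s,a_i,\dots,b_i,v$. An edge is used at most once as a first edge and at most once as a last edge. Each middle edge of the $i$th walk contains $a_i$ or $b_i$, which accounts for at most four more uses. There are at most $4d$ uses in all, so the energy is at most $6\cdot4d/d^2=R$.

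Thus w.h.p.\ every candidate with a rival of higher score withdraws or hears ``yes'', and the candidate of highest score hears ``no''. Finally, $RW=36n$.
\end{proof}

\section{Quantum Leader Election in General Graphs}

\begin{theorem}\label{thm:gen}
Suppose the nodes know a bound $t$ on the relaxation time, with $1\le t\le n^2$. A leader can be elected w.h.p.\ in $\tO(X)$ rounds with $\tO(X)$ messages, where
\begin{enumerate}
\item[(a)] $X=(mt)^{1/3}$, if the nodes know $m$;
\item[(b)] $X=(nt^2)^{1/3}$, if $t\le n$;
\item[(c)] $X=(nt)^{1/3}$, if the network is almost regular.
\end{enumerate}
In a complete network, $O(n^{1/3})$ messages suffice for any constant success probability below $1$.
\end{theorem}

For $t>n^2$, the $\tO(n)$ algorithm of~\cite{DMP26} takes over. In each part, every candidate first grows a tree, its \emph{seed}. Seeds of different candidates may overlap.

\begin{lemma}\label{lem:seed}
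Let $k$ and $\mu$ be known. Suppose that by a common deadline each candidate has a seed with at most $k$ edges, whose node set $S$ satisfies $\pi(S)\ge\mu$. Then the election can be completed w.h.p.\ in $\tO(k+\sqrt{t/\mu})$ further steps.
\end{lemma}

\begin{proof}
Each candidate $s$ stores the score $(\vol(S),\text{identifier})$ at all nodes of its seed, and waits until all candidates have had time to do so. It marks the nodes that store a higher score, and withdraws if it is itself marked. Otherwise it puts $W_0=\vol(S)/\mu\ge2m$. Its hosted network is $G$ with unit weights, together with a second copy of each seed edge, of weight $W_0/k$. It runs \textsc{Detect} with
\[
W=2W_0,\qquad R=k^2/W_0+2t/\vol(S),
\]
and is elected if the answer is ``no''. Here $RW=2k^2+4t/\mu$.

It remains to find a flow when some seed $S'$ has a higher score. Let $\sigma$ and $\sigma'$ be the distributions proportional to degree on $S$ and $S'$. Route one unit from $s$ to $\sigma$ along the second copies. Each carries at most one unit, so the energy is at most $k^2/W_0$. Then route $\sigma$ to $\sigma'$ in $G$. By the Dirichlet principle and~\eqref{eq:poincare}, the least energy of such a flow is
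\[
\max_g\Big(2\sum_v g(v)(\sigma_v-\sigma'_v)-\sum_{uv\in E}(g(u)-g(v))^2\Big)
\le t\sum_v\frac{(\sigma_v-\sigma_v')^2}{d_v}
\le\frac t{\vol(S)}+\frac t{\vol(S')}.
\]
Since $\vol(S')\ge\vol(S)$, the total energy is at most $R$.
\end{proof}

For part (c), a classical search cannot grow the seed cheaply enough, because the seed may be trapped in a dense cluster with few exits. Algorithm~\ref{alg:grow} finds exits by quantum search. Beforehand it absorbs every node that has many neighbors in the seed, so that each exit found brings in many new nodes. Here $d$ is the degree of the candidate and $\ell=\lceil6\rho\ln n\rceil$. The candidate $s$ sets $S=\{s\}$ and calls $\textsc{Grow}(s)$. The whole process halts as soon as $|S|=k$.

\begin{algorithm}[h]
\caption{$\textsc{Grow}(w)$, for a node $w$ that has just joined $S$}\label{alg:grow}
\begin{enumerate}
\item Probe all ports of $w$. Neighbors outside $S$ join as children of $w$.
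\item In depth-first order, $w$ and each node that has joined during this call probes $\ell$ independent random ports. Endpoints outside $S$ join as children and do the same. The resulting tree rooted at $w$ is the \emph{piece} of this call.
\item Follow an Euler tour of the piece, cut into segments of $d$ positions (the last may be shorter). For each segment, search for an edge from one of its nodes to a node $w'\notin S$. If one is found, attach $w'$, call $\textsc{Grow}(w')$, and search the segment again. Otherwise go to the next segment.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:grow}
In an almost regular network, for every $k\le n$, Algorithm~\ref{alg:grow} w.h.p.\ builds a seed with $k$ nodes in $\tO(k)$ steps.
\end{lemma}

\begin{proof}
Let $\delta$ and $\Delta$ be the smallest and largest degrees. If $\delta\ge k$, the process halts during its first $k$ probes. So assume $\delta<k$, which gives $d=O(k)$.

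We first implement the search. Regard the segment as a hosted path with edges of weight $d$. For each position and each port of its host, add an edge of weight $1$ to a new leaf, hosted by the neighbor behind that port. A leaf is marked if its host is outside $S$ and its index (position, port) lies in an interval written on the token. The total weight is at most $(1+\rho)d^2$. Every leaf is joined to the first position by a path of resistance at most $2$. So \textsc{Detect} takes $\tO(d)$ steps, and a binary search over the interval finds an exit, if there is one, in $\tO(d)$ steps.

Next fix a node $z$. Given the past, each random probe made by a neighbor of $z$ reaches $z$ with probability at least $1/\Delta$. The probability that the first $\lceil\ell\delta/2\rceil$ such probes all miss is at most $e^{-\ell\delta/(2\Delta)}\le n^{-3}$. Whenever step~3 runs, every node of $S$ has made all its random probes. So w.h.p.\ each node $w'$ found in step~3 has fewer than $\delta/2$ neighbors in $S$. Hence every piece except the last has at least $\delta/2$ nodes, and there are $O(k/d)$ pieces.

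Step~1 costs $O(d)$ per piece, and step~2 costs $O(\ell)$ per node. There is one successful search per new piece and one failed search per segment. That makes $O(k/d)$ searches, and the total cost is $\tO(k)$.

Finally, suppose the process ended with $|S|<k$. Some edge would then leave $S$. It also left $S$ during the last search of a segment containing its inner endpoint. W.h.p.\ no search misses an existing exit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We apply Lemma~\ref{lem:seed}, cutting off the growth of the seeds at a deadline that they meet w.h.p.

(a) Let $k=\lceil(mt)^{1/3}\rceil\le2m$. Run a depth-first search until the visited nodes have volume at least $k$. This takes $O(k)$ steps and gives $\mu=k/2m$.

(b) Let $j=\lceil(n/t)^{1/3}\rceil$. After a block of $O(t\log n)$ steps, a lazy random walk is at each node $v$ with probability at least $\pi(v)/2$, wherever it started~\cite{LP}. Run $O(j+\log n)$ blocks, and take the tree of first entries as the seed. The nodes with $\pi(v)\ge1/2n$ have total mass at least $1/2$. So while $\pi(S)<1/4$, a block ends at a new such node with probability at least $1/8$. By a Chernoff bound, w.h.p.\ $\pi(S)\ge\mu:=\min\{1/4,\,j/2n\}$. The total is $\tO(jt+\sqrt{tn/j})=\tO((nt^2)^{1/3})$.

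(c) Use Lemma~\ref{lem:grow} with $k=\lceil(nt)^{1/3}\rceil$ and $\mu=k/(\rho n)$.

In a complete network, take $t=1$ and a star with $\lceil n^{1/3}\rceil$ leaves as the seed. For constant success probability, let nodes become candidates with probability $C/n$ for a large constant $C$. Then constantly many repetitions of Lemma~\ref{lem:detect} suffice, and all logarithmic factors disappear.
\end{proof}

\section{Lower Bounds}

\begin{theorem}\label{thm:lb}
Fix $\eps>0$. Consider a $(q,1/e+\eps)$-algorithm, with messages of any size and any number of rounds, for one of the following classes of $n$-node networks.
\begin{enumerate}
\item[(a)] For complete networks, $q=\Omega(n^{1/3})$.
\item[(b)] For networks of diameter two, with $n$ a power of two, $q=\Omega(\sqrt n)$.
\item[(c)] Let $L\ge3$, let $N$ exceed a constant depending only on $\eps$, and put $n=(2L-1)N$ and $t=48L^2$. For networks with degrees $2$ and $4$, relaxation time at most $t$ and conductance $\Omega(1/L)$, we have $q=\Omega((nt)^{1/3}/\log N)$.
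\end{enumerate}
These bounds hold even if the nodes share classical randomness.
\end{theorem}

The threshold $1/e$ cannot be lowered, since nodes that elect themselves independently with probability $1/n$ already achieve it~\cite{KPPRT}. In (c) we have $m=\Theta(n)$, so this part matches both (a) and (c) of Theorem~\ref{thm:gen}.

\subsection{From an algorithm to a polynomial}

Consider $N$ identical \emph{machines} with the same number of ports, running a fixed algorithm. A machine is a node in parts (a) and (b), and a group of nodes in part (c). At the end, each machine measures how many leaders it contains. Let $\Pi$ project onto the outcomes with exactly one leader in total.

A \emph{wiring} $w$ is a set of disjoint pairs of ports, called \emph{links}. It is \emph{full} if it covers every port. We identify $w$ with its indicator variables $x_{\{p,p'\}}$, one for each pair of ports. For full $w$, let $\alpha(w,q)$ be the probability that there is exactly one leader and that the coins give cost at most $q$, where only messages between machines are counted.

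A random wiring is \emph{$M$-split} if the machines are divided into groups with three properties. No link joins different groups. The groups are wired independently. Every group has, up to renaming, the same size and distribution as at least $M-1$ others. We use the same term for mixtures of such distributions.

\begin{lemma}\label{lem:poly}
For $0<\eta<1$ and $q\ge1$ there is a real polynomial $f$ of degree $O_\eta(q)$ such that:
\begin{enumerate}
\item[(i)] $0\le f(w)\le2$ for every wiring $w$;
\item[(ii)] $f(w)\ge\alpha(w,q)-2\eta$ for every full wiring $w$;
\item[(iii)] $\E f(w)\le(1-1/M)^{M-1}+\eta$ if $w$ is $M$-split and $M\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the exchange step to all wirings by letting it annihilate any basis state with a message at an unlinked port. It is then a contraction. Let $\hat n$ count the nonempty port registers. For complex $\zeta$ with $|\zeta|\le1$, let $\chi(\zeta)$ be the final vector when $\zeta^{\hat n}$ is applied before each exchange. It depends on $w$ and on the coins, and $\|\chi(\zeta)\|\le1$. Put
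\[
\theta=(\eta/3)^4/q,\qquad z=1-\theta,\qquad F(w)=\E_{\rm coins}\|\Pi\chi(z)\|^2 .
\]
We show that $F$ satisfies (ii) and (iii) with $\eta$ to spare, and that it is within $\eta$ of a nonnegative polynomial.

\emph{Cheap executions hardly change.} Let $w$ be full, and fix coins with cost at most $q$. Let $\psi_i$ and $\chi_i$ be the true and the damped vector just before the damping in round $i$, and let $Z=z^{\hat n}$. All other operations are unitary, so $\langle\psi_{i+1},\chi_{i+1}\rangle=\langle\psi_i,Z\chi_i\rangle$. We have $0\le I-Z\le\theta\hat n$. We also have $I-Z\le I-Z^2$, and $\langle\chi_i,(I-Z^2)\chi_i\rangle=\|\chi_i\|^2-\|\chi_{i+1}\|^2$. By Cauchy--Schwarz,
\[
|1-\langle\chi(1),\chi(z)\rangle|
\le\Big(\sum_i\langle\psi_i,(I-Z)\psi_i\rangle\Big)^{1/2}
\Big(\sum_i\langle\chi_i,(I-Z)\chi_i\rangle\Big)^{1/2}\le\sqrt{\theta q}.
\]
Hence $\|\chi(1)-\chi(z)\|^2\le2\sqrt{\theta q}$, and so $\|\Pi\chi(z)\|^2\ge\|\Pi\chi(1)\|^2-3(\theta q)^{1/4}$. Thus $F(w)\ge\alpha(w,q)-\eta$.

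\emph{Split wirings fail.} Fix the groups and any shared randomness. The damped vector is a tensor product over the groups. Let $b_j$ be the expected squared norm of the part of factor $j$ that has exactly one leader. The part with no leader has expected squared norm at most $1-b_j$. By independence,
\[
\E F\le\sum_jb_j\prod_{i\ne j}(1-b_i).
\]
Each value $b_j$ occurs at least $M$ times. If some $b_j$ equals $1$, or all equal $0$, the sum is zero. Otherwise put $o_j=b_j/(1-b_j)$ and $s=\sum_jo_j$, so that the sum equals $s/\prod_j(1+o_j)$. Since $o_j\le s/M$, concavity gives $\ln(1+o_j)\ge(Mo_j/s)\ln(1+s/M)$. So the sum is at most $s(1+s/M)^{-M}\le(1-1/M)^{M-1}$.

\emph{Approximation.} Take a basis state with messages at a set $A$ of ports. The damped exchange acts on it as a sum over the injections $g$ from $A$ to the ports. Each term moves the messages along $g$ and has coefficient $\zeta^{|A|}\prod_{p\in A}x_{\{p,g(p)\}}$, taken to be zero if $g$ has a fixed point. Therefore $\chi(\zeta)=\sum_k\zeta^kv_k$, where $v_k$ is a vector-valued polynomial of degree at most $k$ in $x$.

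Let $J=\lceil\theta^{-1}\ln(3/\eta)\rceil$ and $u=\sum_{k\le J}(z^k-z^{2J-k})v_k$. The Poisson kernel $P_z(\varphi)=\sum_{j\in\mathbb Z}z^{|j|}e^{ij\varphi}$ is nonnegative and has mean $1$, and
\[
\chi(z)-u=\sum_{k\ge0}z^{J+|k-J|}v_k
=\frac{z^J}{2\pi}\int_0^{2\pi}P_z(\varphi)\,e^{-iJ\varphi}\chi(e^{i\varphi})\,d\varphi .
\]
So $\|\chi(z)-u\|\le z^J\le\eta/3$ on every wiring. The polynomial $f=\E_{\rm coins}\|\Pi u\|^2$ is nonnegative, has degree at most $2J$, and is within $\eta$ of $F$.
\end{proof}

From now on, put $\eta=\eps/10$ and fix a power of two $M\ge2$ with $(1-1/M)^{M-1}\le1/e+\eta$. Let $D\ge1$ be the bound on the degree of $f$ from Lemma~\ref{lem:poly}. If $w$ is a random full wiring with $\E\,\alpha(w,q)\ge1/e+\eps-2\eta$, and $w'$ is $M$-split, then
\begin{equation}\label{eq:gap}
\E f(w)-\E f(w')\ge4\eta .
\end{equation}
Monomials that use a port in two different links vanish on all wirings. So we may write $f(w)=\sum_{H\subseteq w}f_H$, where $H$ ranges over wirings with at most $D$ links.

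We need two standard facts. The first is due to Ehlich and Zeller~\cite{EZ}, and the second is of the type proved by Paturi~\cite{Paturi}.

\begin{lemma}\label{lem:int}
Let $g$ be a real polynomial of degree at most $K$, where $K\ge1$.
\begin{enumerate}
\item[(i)] If $|g|\le1$ at $\Lambda+1$ consecutive integers and $\Lambda\ge2K^2$, then $|g'|\le4K^2/\Lambda$ on the interval that they span.
\item[(ii)] If $|g|\le1$ at all integers within distance $K+2$ of a real number $\xi$, then $|g(\xi)|\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A$ be the maximum of $|g'|$ on the interval. Then $|g|\le1+A/2$ there, and Markov's inequality for polynomials gives $A\le(2K^2/\Lambda)(1+A/2)$.

(ii) Shift so that $|\xi|\le1/2$. Let $J\in\{K,K+1\}$ be odd, and let $\kappa(x)=T_J(x/J)/x$, where $T_J$ is the Chebyshev polynomial. This is a polynomial with $|\kappa(0)|=1$ and $|\kappa(j)|\le1/|j|$ for $0<|j|\le J$. Also $|\kappa(\xi)|=|\sin(J\arcsin(\xi/J))/\xi|\ge0.95$.

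Interpolate $g\kappa$ at $-J,\dots,J$. At $\xi$, the Lagrange polynomial of $0$ has modulus at most $1$. That of $j\ne0$ has modulus
\[
\frac{|\xi|\prod_{i=1}^J(i^2-\xi^2)}{|\xi-j|\,(J+j)!\,(J-j)!}\le\frac1{|j|}.
\]
Hence $0.95\,|g(\xi)|\le1+2\sum_{j\ge1}j^{-2}<4.3$.
\end{proof}

\subsection{Complete networks}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
There are $n$ machines with $n-1$ ports each. For positive integers $\lambda,r$ with $\lambda r\le n$, define a random wiring $\W(\lambda,r)$ as follows. Choose a uniformly random injection of $[\lambda]\times[r]$ into the machines, which gives $\lambda$ groups of size $r$. Join every two machines of a group by $\lambda$ parallel edges. Each machine independently assigns its $\lambda(r-1)\le n-1$ edge ends to ports by a random injection. All other ports are unlinked. Thus $\W(1,n)$ is the complete network with random port numbers.

\emph{The average of $f$ is a polynomial.} Let $H$ have $h\le D$ links, touching $v$ machines. If a link has both ends at one machine, $H$ has probability zero. Otherwise view $H$ as a multigraph on these $v$ machines. Let $h'$ be the number of adjacent pairs, and let $\mu_1,\dots,\mu_{h'}$ be their multiplicities. Then
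\begin{equation}\label{eq:prob}
\Pr[H\subseteq\W(\lambda,r)]=\frac{S(\lambda,r)\prod_{i}(\lambda)_{\mu_i}}{(n)_v\prod_u(n-1)_{\deg_H u}},
\end{equation}
where $S(\lambda,r)$ counts the injections of the $v$ machines into $[\lambda]\times[r]$ whose first coordinate is constant on each component of $H$. M\"obius inversion over the partitions $\mathcal P$ of these machines gives
\[
S(\lambda,r)=\sum_{\mathcal P}m_{\mathcal P}\,\lambda^{c(\mathcal P)}r^{|\mathcal P|}.
\]
Here the $m_{\mathcal P}$ are constants, and $c(\mathcal P)$ is the number of components left after each block of $\mathcal P$ is contracted. So $\E f(\W(\lambda,r))$ is given by a polynomial $P(\lambda,r)$ whose degree in $r$ is at most $K:=2D$.

The contracted graph has $|\mathcal P|$ vertices and at most $h'$ adjacent pairs, so $|\mathcal P|-c(\mathcal P)\le h'$. Also $\lambda^{h'}$ divides $\prod_i(\lambda)_{\mu_i}$. Therefore each term of~\eqref{eq:prob} is a polynomial in $\lambda$ and $y=\lambda r$, of total degree at most $h+c(\mathcal P)\le K$.

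\emph{The curve.} Choose an integer $B$ with $2K+4\le B<2K+4+M$ and $M\mid n+B$. Put
\begin{equation}\label{eq:curve}
r(\lambda)=\frac{n+B}{\lambda}-B,\qquad Q(\lambda)=P(\lambda,r(\lambda)),\qquad \Lambda=\Big\lfloor\frac n{20B}\Big\rfloor .
\end{equation}
Along this curve, $y=n-B(\lambda-1)$ is affine in $\lambda$. So $Q$ is a polynomial of degree at most $K$.

Suppose that $K\le\gamma n^{1/3}$ for a small constant $\gamma$, and that $n$ is large. Then $\Lambda>\max\{2K^2,M\}$. For an integer $2\le\lambda\le\Lambda$ we have
\begin{equation}\label{eq:window}
r(\lambda)\ge19B,\qquad r(\lambda)+B/2\le n/\lambda .
\end{equation}
So $\W(\lambda,r)$ is defined for every integer $r$ within $B/2\ge K+2$ of $r(\lambda)$, and $|P(\lambda,r)|\le2$ there. Lemma~\ref{lem:int}(ii) gives $|Q(\lambda)|\le10$. Also $r(1)=n$, so $|Q(1)|\le2$. Now Lemma~\ref{lem:int}(i) gives
\[
|Q(1)-Q(M)|\le\frac{40MK^2}{\Lambda-1}=O(\gamma^3).
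\]

The number $r(M)$ is an integer. The wiring $\W(M,r(M))$ consists of $M$ independent groups with the same distribution and $B(M-1)\ge M$ isolated machines, so it is $M$-split. By~\eqref{eq:gap}, $Q(1)-Q(M)\ge4\eta$. This is a contradiction when $\gamma$ is small. Hence $K=\Omega(n^{1/3})$, and so $q=\Omega(n^{1/3})$.
\end{proof}

\subsection{Diameter two}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
Write $n=Mr$, with $M=2^a$ and $r=2^b$. Identify the machines with $\mathbb Z_2^a\times\mathbb Z_2^b$, and the ports of each machine with the nonzero elements $g\in\mathbb Z_2^b$. Each $g$ receives a nonzero \emph{generator} $\Gamma(g)$. For every machine $x$, port $g$ of $x$ is linked to port $g$ of $x+\Gamma(g)$. By default, $\Gamma(g)=(0,g)$.

Let $U$ be a subgroup of index two in $\mathbb Z_2^b$, and fix $g_0\notin U$. For each of the $2(M-1)$ pairs $(s,h)$ with $s\in\mathbb Z_2^a\setminus\{0\}$ and $h\in\{0,g_0\}$, reserve a block of $\Lambda=\lfloor r/4M\rfloor$ nonzero elements of $U$. The blocks are disjoint. For $0\le k\le\Lambda$, obtain $\W(k)$ by choosing $k$ elements of each block at random and changing their generator to the pair $(s,h)$ of that block.

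Each link variable is an affine function of one bit, which says whether a given $g$ was chosen. A product of distinct bits, $j_i$ of them from block $i$, has mean $\prod_i(k)_{j_i}/(\Lambda)_{j_i}$. So $Q(k)=\E f(\W(k))$ is a polynomial of degree at most $D$, and it lies in $[0,2]$ at $0,\dots,\Lambda$.

The wiring $\W(0)$ consists of $M$ identical cliques, so it is $M$-split. In $\W(1)$ the generators are distinct, so the graph is simple. It has diameter two, for the following reason. Every $(0,y)$ with $y\notin U$ is a generator. For $y\in U$ we have $(0,y)=(0,g_0)+(0,y+g_0)$. For $s\ne0$ we have $(s,y)=(s,h)+(0,y+h)$, where $h\in\{0,g_0\}$ is chosen so that $y+h\notin U$.

By~\eqref{eq:gap}, $Q(1)-Q(0)\ge4\eta$. By Lemma~\ref{lem:int}(i), either $\Lambda<2D^2$ or $4\eta\le8D^2/\Lambda$. In both cases $D=\Omega(\sqrt n)$.
\end{proof}

\subsection{Networks with a given relaxation time}

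\begin{proof}[Proof of Theorem~\ref{thm:lb}(c)]
\emph{The networks.} Take independent random permutations $\sigma_1,\sigma_2$ of $N$ \emph{base nodes}. For each base node $u$ and each $i\in\{1,2\}$, join $u$ to $\sigma_i(u)$ by a new path of $L$ edges. Ports are numbered in a fixed way, by $i$ and by direction along the path. The graph is simple and has $(2L-1)N$ nodes.

By Friedman's theorem~\cite{Friedman}, with probability $1-o(1)$ the $4$-regular base multigraph has second adjacency eigenvalue at most $2\sqrt3+o(1)<3.5$. Assume this holds. Let $g$ be a function on the nodes, let $a$ be its mean over the base nodes, and let $\mathcal E$ be the sum on the right of~\eqref{eq:poincare}. Cauchy--Schwarz along the paths gives $\sum_{u\text{ base}}(g(u)-a)^2\le2L\mathcal E$. An inner node $x$ of a path starting at $u$ satisfies $(g(x)-a)^2\le2(g(u)-a)^2+2L\mathcal E'$, where $\mathcal E'$ is the share of that path in $\mathcal E$. Summing, we get $\sum_xd_x(g(x)-a)^2\le4(2L+10L^2)\mathcal E\le t\mathcal E$. So the relaxation time is at most $t$.

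For the conductance, consider a cut with $s$ edges. The base multigraph has edge expansion at least $1/4$, so one side has at most $4s$ base nodes. Every other node on that side lies on a path that starts at one of them or contains a cut edge. That side therefore has volume $O(Ls)$.

\emph{Reduction to $N$ machines.} For $j\in[L]$, cut the $j$th edge of every path. This leaves $N$ identical machines. Each has an outgoing and an incoming port for each $i\in\{1,2\}$, and the permutations define a full wiring. If an execution has cost at most $q$, then for all but an $\eta$ fraction of the values $j$, the cut edges account for cost at most $q'=\max\{1,q/(\eta L)\}$. Averaging over the permutations and the coins gives a single $j$ with
\[
\E\,\alpha(w,q')\ge(1-\eta)(1-o(1))(1/e+\eps)\ge1/e+\eps-2\eta .
\]
Apply Lemma~\ref{lem:poly} to these machines and to $q'$. It now suffices to prove $D=\Omega(N^{1/3}/\log N)$, because this gives $q=\Omega(LN^{1/3}/\log N)$.

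\emph{The average of $f$ is analytic.} For integers $\lambda\ge1$ and $r\ge4D$ with $\lambda r\le N$, let $\W(\lambda,r)$ consist of $\lambda$ random disjoint groups of $r$ machines. Each group is wired by two independent random permutations, and the other machines are isolated.

Let $H$ have $h\le D$ links, $v$ machines and $c$ components, so that $v-h\le c\le D$. Only those $H$ matter in which each link joins an outgoing and an incoming port with the same index $i$. Order the machines of $H$, and also its links. Let $\beta$ be an assignment of the components to groups. For a machine $a$, let $n_a$ be the number of earlier machines in the same group. For a link $a$, let $n_a$ be the number of earlier links with the same index in the same group. Then
\[
\Pr[H\subseteq\W(\lambda,r)]=\frac{r^{v-h}}{(N)_v}\sum_\beta\
\prod_{\text{machines }a}\Big(1-\frac{n_a}r\Big)\prod_{\text{links }a}\Big(1-\frac{n_a}r\Big)^{-1}.
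\]
There are at most $3D$ factors. Each $n_a$ is a sum of at most $2D$ indicators, each saying that two components are in the same group. Expand in powers of $1/r$. The coefficient of $r^{-k}$ in the product is a signed sum of at most $A_k$ products of $k$ indicators, where $\sum_kA_kx^k=(1-2Dx)^{-3D}$. Summing one such product over $\beta$ gives $\lambda^{b}$ for some $b$ with $c-k\le b\le c$.

The probability is thus $1/(N)_v$ times a series of terms $\pm\lambda^br^{v-h-k}$, with at most $A_k$ terms for each $k$. This series defines an analytic function $P_H(\lambda,r)$ for complex $\lambda$ and $|r|>2D$. Suppose that $|r|\ge4D$ and $|\lambda r|\ge4D$. If $|\lambda|\ge1$, a term has modulus at most $|\lambda r|^D|r|^{-k}$. If $|\lambda|\le1$, its modulus is at most
\[
|\lambda|^{c-v+h}\,|\lambda r|^{v-h-k}\le|\lambda r|^{D-k}.
\]
In both cases $|P_H(\lambda,r)|\le(8|\lambda r|)^D$.

Inclusion--exclusion over the subsets of $H$, which are all wirings, gives $|f_H|\le2^{D+1}$. There are at most $(4N)^{2D}$ sets $H$. Put $K=\lceil4D\log_2(8N)\rceil$. Then $P=\sum_Hf_HP_H$ satisfies
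\begin{equation}\label{eq:bound}
|P(\lambda,r)|\le2^K\qquad\text{whenever } |r|\ge4D \text{ and } 4D\le|\lambda r|\le2N .
\end{equation}

\emph{Interpolation.} Suppose that $K\le\gamma N^{1/3}$ for a small constant $\gamma$. Define $B$, $r(\lambda)$, $Q$ and $\Lambda$ as in~\eqref{eq:curve}, with $N$ in place of $n$. We use the following consequence of Cauchy's estimates. If a function is analytic and bounded by $2^K$ on a disc, its Taylor polynomial of degree $K$ at the center is within $2^{-K}$ of it on the concentric disc with one quarter of the radius.

Let $2\le\lambda\le\Lambda$ be an integer. By~\eqref{eq:window}, the bound~\eqref{eq:bound} applies on the disc $|r-r(\lambda)|\le2B$. At the integers within $B/2$ of its center, $P(\lambda,r)$ is an average of $f$. So the Taylor polynomial of $P(\lambda,\cdot)$ is bounded by $3$ at these integers. Lemma~\ref{lem:int}(ii) gives $|Q(\lambda)|\le15$. As before, $|Q(1)|\le2$.

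For complex $\lambda$ with $0<|\lambda|\le4\Lambda$, the number $\lambda r(\lambda)=N+B-B\lambda$ has modulus between $0.8N$ and $2N$. Hence $|r(\lambda)|\ge4B$, and~\eqref{eq:bound} applies. So $Q$ is analytic and bounded by $2^K$ on this punctured disc, and it extends analytically to $0$. Its Taylor polynomial at $0$ is within $2^{-K}$ of $Q$ on $[1,\Lambda]$, and is bounded by $16$ at $1,\dots,\Lambda$. Lemma~\ref{lem:int}(i) gives
\[
|Q(1)-Q(M)|\le\frac{64MK^2}{\Lambda-1}+2^{1-K}=O(\gamma^3+1/N).
\]
The wiring $\W(1,N)$ is the real network, and $\W(M,r(M))$ is $M$-split. For small $\gamma$ and large $N$ this contradicts~\eqref{eq:gap}. Hence $K=\Omega(N^{1/3})$, as required.
\end{proof}

\section{Conclusion}

Quantum routing lowers the cost of an election by a polynomial factor, but the birthday barrier survives as a cube root and the threshold $1/e$ does not move. Three questions remain.
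(1) Do $\tO((nt)^{1/3})$ messages suffice in every network, including dense ones with very unequal degrees?
(2) Can the bounds of Theorem~\ref{thm:gen} be achieved without knowledge of $t$?
(3) How many rounds does a message-optimal algorithm need?

\begin{thebibliography}{99}\small
\bibitem{AS} S. Aaronson, Y. Shi. Quantum lower bounds for the collision and the element distinctness problems. \emph{J. ACM} 51, 2004.
\bibitem{ACL} A. Ambainis, A. Childs, Y.-K. Liu. Quantum property testing for bounded-degree graphs. RANDOM 2011. arXiv:1012.3174.
\bibitem{Apers} S. Apers. Quantum walk sampling by growing seed sets. ESA 2019. arXiv:1904.11446.
\bibitem{AJPW} S. Apers, S. Jeffery, G. Pass, M. Walter. (No) quantum space-time tradeoff for USTCON. arXiv:2212.00094.
\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM} 48, 2001.
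\bibitem{Belovs} A. Belovs. Quantum walks and electric networks. arXiv:1302.3143.
\bibitem{BY} A. Belovs, D. Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003.
\bibitem{BOP} A. Ben-Hamou, R. Oliveira, Y. Peres. Estimating graph parameters with random walks. arXiv:1709.00869.
\bibitem{BBHT} M. Boyer, G. Brassard, P. H{\o}yer, A. Tapp. Tight bounds on quantum searching. \emph{Fortschr. Phys.} 46, 1998.
\bibitem{CPR} S. Chatterjee, G. Pandurangan, P. Robinson. The complexity of leader election in diameter-two networks. \emph{Distrib. Comput.} 33, 2020.
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. Tropp, R. van Handel. A new approach to strong convergence. arXiv:2405.16026.
\bibitem{DMP25} F. Dufoulon, F. Magniez, G. Pandurangan. Quantum communication advantage for leader election and agreement. PODC 2025. arXiv:2502.07416.
\bibitem{DMP26} F. Dufoulon, F. Magniez, G. Pandurangan. Tight communication bounds for distributed algorithms in the quantum routing model. arXiv:2602.15529.
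\bibitem{EZ} H. Ehlich, K. Zeller. Schwankung von Polynomen zwischen Gitterpunkten. \emph{Math. Z.} 86, 1964.
\bibitem{Friedman} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.
\bibitem{GRS} S. Gilbert, P. Robinson, S. Sourav. Leader election in well-connected graphs. PODC 2018. arXiv:1901.00342.
\bibitem{KSS} C. Kayal, S. Sen, D. Szab\'o. Near-optimal quantum query lower bounds on bipartiteness and expansion testing in the bounded-degree graph model. arXiv:2610.01752.
\bibitem{KM} D. Kowalski, M. Mosteiro. Time and communication complexity of leader election in anonymous networks. ICDCS 2021. arXiv:2101.04400.
\bibitem{Kutin} S. Kutin. Quantum lower bound for the collision problem with small range. \emph{Theory Comput.} 1, 2005.
\bibitem{KPPRT} S. Kutten, G. Pandurangan, D. Peleg, P. Robinson, A. Trehan. Sublinear bounds for randomized leader election. \emph{Theor. Comput. Sci.} 561, 2015. arXiv:1210.4822.
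\bibitem{JACM} S. Kutten, G. Pandurangan, D. Peleg, P. Robinson, A. Trehan. On the complexity of universal leader election. \emph{J. ACM} 62, 2015.
\bibitem{LP} D. Levin, Y. Peres. \emph{Markov Chains and Mixing Times}, 2nd ed. AMS, 2017.
\bibitem{Paturi} R. Paturi. On the degree of polynomials that approximate symmetric Boolean functions. STOC 1992.
\end{thebibliography}

\end{document}
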